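\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IQ}{I_{\mathbb{Q}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Halt}{\emptyset'}
\newcommand{\Cyl}[1]{[\![#1]\!]}
\newcommand{\ML}{Martin-L\"of}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Density and the Denjoy alternative: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bienvenu, H\"olzl, Miller and Nies characterized the Turing incomplete \ML\ random reals by positive density in effectively closed classes. They also proved that every Markov computable function satisfies the Denjoy alternative at these reals. We give short, self-contained proofs of both theorems.

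For the first, we obtain a class of density zero directly from a function that dominates all partial computable functions. The Franklin--Ng characterization of difference randomness becomes a by-product instead of an ingredient. For the second, we control porosity by a sum over the gaps of a closed set, and then compare arbitrary slopes with a single dyadic martingale. We need no extension theorem and no differentiation theorem for monotone functions. The proof also covers functions that are merely computable on the rationals.
\end{abstract}

\maketitle

\section{Introduction}

When a theorem of analysis holds almost everywhere and its data are effective, one can ask how random a point must be to satisfy it. The answer is often a familiar notion. Computable randomness corresponds to the differentiability of computable monotone functions~\cite{BMN}, and Schnorr randomness to the Lebesgue differentiation theorem for $L^1$-computable functions~\cite{PRS}.

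Bienvenu, H\"olzl, Miller and Nies~\cite{BHMN} studied two cases in which \ML\ randomness is not enough: the Lebesgue density theorem and the Denjoy-Young-Saks theorem. Their central result in each case concerns the \emph{difference random} reals of Franklin and Ng~\cite{FN} (Definition~\ref{def:diff}). We give simpler proofs of these two results, stated below as Theorems~\ref{thm:density} and~\ref{thm:DA}. The only facts about randomness that we assume are the textbook ones in Section~\ref{ss:random}. We do not revisit the other results of~\cite{BHMN}.

\subsection{Lebesgue density}

Write $\lambda$ for Lebesgue measure.

\begin{definition}
The lower density of a measurable set $\C$ at $z$ is
\[
\varrho(\C|z)=\liminf_{\gamma,\delta\to0^+}\frac{\lambda(\C\cap[z-\gamma,z+\delta])}{\gamma+\delta}.
\]
A real $z\in[0,1]$ is a \emph{positive density point} if no effectively closed class $\C\ni z$ has $\varrho(\C|z)=0$.
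\end{definition}

\begin{theorem}\label{thm:density}
For a \ML\ random real $z\in[0,1]$, the following are equivalent.
\begin{enumerate}
\item[(i)] $z\not\geq_T\Halt$.
\item[(ii)] $z$ is difference random.
\item[(iii)] $z$ is a positive density point.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (iii) is \cite[Theorem~3.2]{BHMN}, and that of (i) and (ii) is due to Franklin and Ng~\cite{FN}. We prove the cycle (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i).

The link to differentiation is porosity. The next definition rephrases the one in~\cite{BHMN}, with a different constant.

\begin{definition}
A set $\C$ is \emph{porous} at $z$ if, for some $c$, there are arbitrarily short open intervals $I$ that miss $\C$ and satisfy $\dist(z,I)\le c|I|$. A real $z$ is a \emph{non-porosity point} if no effectively closed class containing $z$ is porous at~$z$.
\end{definition}

\subsection{Discussion}

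Theorem~\ref{thm:density} was a key step in the solution of the non-cupping problem for $K$-trivial sets~\cite{DM}, and density went on to play a role in the solution of the covering problem~\cite{covering}.

The proof in~\cite{BHMN} has three parts: both directions of the Franklin--Ng theorem, a covering lemma proved by analysing maximal intervals, and a construction that turns a difference test into a failure of density. An earlier proof is \cite[Theorem~20]{STACS}. We did not have its text at hand. As we recall it, it builds tests and closed classes together with an auxiliary c.e.\ set, controlled through the recursion theorem.

Our simplification lies mainly in (iii)$\Rightarrow$(i). We use a complete real only to compute one function that dominates all partial computable functions. Once a reduction is fixed, the closed class has an explicit definition. Nothing is coded into a c.e.\ set, and the recursion theorem and the harder direction of the Franklin--Ng theorem both disappear.

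Several ingredients are not new. The alternative between continuing a test and finding a large hole appears in \cite[Lemma~3.3]{BHMN} and, as we recall, in~\cite{STACS}. Iterating an open set of measure less than one goes back to Ku\v{c}era~\cite{Kucera}. Fast-growing functions are tied to density, in the opposite direction, in \cite[Lemma~3.5]{BHMN}. For (i)$\Rightarrow$(ii) we give the usual settling-time argument for that half of the Franklin--Ng theorem. For (ii)$\Rightarrow$(iii) we use the test from~\cite{BHMN}, but bound its measure by a classical fact about intervals, often attributed to Rad\'o.

\subsection{The Denjoy alternative}

Informally, the Denjoy alternative says that the slopes of a function around $z$ either converge, or are unbounded both above and below (Definition~\ref{def:DA}). Demuth proved it for Markov computable functions at what are now called Demuth random reals; see~\cite{KNP}. Let $\IQ=[0,1]\cap\Q$.

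\begin{theorem}\label{thm:DA}
Let $z\in[0,1]$ be difference random. The Denjoy alternative holds at $z$ for
\begin{enumerate}
\item[(a)] every function $f\colon\IQ\to\R$ that is computable on $\IQ$;
\item[(b)] every Banach-Mazur computable function, and hence every Markov computable function.
\end{enumerate}
\end{theorem}

Part (b) is \cite[Theorem~1.7 and Remark~5.8]{BHMN}. Part (a) is proved there only for weakly $2$-random reals, and the authors suggest that it may fail for difference random reals. We know of no earlier proof of~(a).

The argument in~\cite{BHMN} constructs nested antichains to exclude porosity, proves an effective extension theorem for monotone functions, and then applies the differentiation theorem of~\cite{BMN}. We replace the first step by a single estimate, in the spirit of the Marcinkiewicz integral of a closed set. We replace the other two by the convergence of one dyadic martingale. The use of porosity to compare dyadic and arbitrary slopes is due, for monotone functions, to Nies~\cite{Nies14}; see also \cite[Section~4]{MNZ}. The point here is that non-porosity itself supplies all the monotonicity that the comparison needs. The device of stopping a slope martingale before it turns negative comes from the proof of \cite[Theorem~5.3]{BHMN}.

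\section{Preliminaries: notation and randomness notions}

\subsection{Basic notation}

We identify an irrational $z\in[0,1]$ with its binary expansion. For a string $\sigma$, the \emph{basic dyadic interval} $\Cyl\sigma$ is $(0.\sigma,\,0.\sigma+2^{-|\sigma|})$, so that $z\in\Cyl\sigma$ exactly when $\sigma\prec z$. For a set of strings $A$, let $\Cyl A=\bigcup_{\sigma\in A}\Cyl\sigma$ and $\wt(A)=\sum_{\sigma\in A}2^{-|\sigma|}$. For an interval $I$, let $\lambda_I(\C)=\lambda(\C\cap I)/|I|$.

An \emph{effectively open} set $U$ is the union of a c.e.\ family of rational open intervals. An \emph{effectively closed} class has the form $\C=[0,1]\smallsetminus U$ for such a $U$. We write $U_s$ for the union of the finitely many intervals enumerated by stage $s$, and $\C_s$ for $[0,1]\smallsetminus U_s$.

\subsection{Randomness notions}\label{ss:random}

A \emph{Solovay test} is a uniformly effectively open sequence $(S_n)$ with $\sum_n\lambda(S_n)<\infty$. A real is \emph{\ML\ random} iff, for every Solovay test, it lies in only finitely many $S_n$.

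\begin{definition}\label{def:diff}
A \emph{difference test} is a uniformly effectively open sequence $(U_n)$, together with an effectively closed class $\C$, such that $\lambda(\C\cap U_n)\le2^{-n}$ for all~$n$. It \emph{captures} the reals in $\C\cap\bigcap_nU_n$. A real that no such test captures is \emph{difference random}.
\end{definition}

The case $\C=[0,1]$ gives the usual \ML\ tests, so difference random reals are \ML\ random.

A \emph{martingale} is a nonnegative function on strings with $2M(\sigma)=M(\sigma0)+M(\sigma1)$. A real is \emph{computably random} if every computable martingale is bounded along it. \ML\ random reals are computably random, and computably random reals are not computable. Along a computably random real, every computable martingale converges to a finite limit \cite[Theorem~7.1.3]{DH}; this is the usual upcrossing argument. All these facts can be found in~\cite{DH}.

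\section{Density}

\subsection*{Covering points of low density}

\begin{lemma}\label{lem:cover}
Let $\C$ be measurable, and let $U$ be a union of rational open intervals $I\subseteq(0,1)$ with $\lambda_I(\C)<\varepsilon$. Then $\lambda(\C\cap U)\le2\varepsilon$.
\end{lemma}

\begin{proof}
By continuity of measure, we may assume that there are finitely many intervals. Pass to a minimal subfamily with the same union. If three intervals share a point, then one of them lies in the union of the other two. So the subfamily covers each point at most twice, and $\lambda(\C\cap U)\le\varepsilon\sum|I|\le2\varepsilon$.
\end{proof}

\subsection{Positive density points}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
We prove each implication by contraposition.

\medskip
(i)$\Rightarrow$(ii): Let the difference test $((U_n),\C)$ capture $z$. Then $z$ computes the least stage $g(n)$ with $z\in U_{n,g(n)}$. If $n$ enters $\Halt$ at stage $s$, search for $r$ with $\lambda(\C_r\cap U_{n,s})<2^{-n+1}$, and let $S_n$ be the interior of $\C_r\cap U_{n,s}$. If $n\notin\Halt$, then $S_n$ stays empty. This defines a Solovay test.

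If $n$ enters $\Halt$ at a stage $s\ge g(n)$, then $z\in S_n$, because $z$ is irrational. This happens for only finitely many $n$. Hence for almost all $n$ we have $n\in\Halt$ iff $n\in\Halt_{g(n)}$, and $z\ge_T\Halt$.

\medskip
(ii)$\Rightarrow$(iii): Let $\C\ni z$ be effectively closed with $\varrho(\C|z)=0$. Let $U_n$ be the union of the rational open intervals $I\subseteq(0,1)$ with $\lambda_I(\C)<2^{-n-1}$. This condition is c.e., since $\lambda_I(\C)=\inf_s\lambda_I(\C_s)$. By Lemma~\ref{lem:cover}, $((U_n),\C)$ is a difference test. It captures $z$, since the intervals witnessing $\varrho(\C|z)=0$ can be perturbed to have rational endpoints.

\medskip
(iii)$\Rightarrow$(i): Suppose that $z\ge_T\Halt$. Fix a Turing functional $\Phi$ such that $\Phi^z=h$, where
\[
h(n)=1+\max\bigl(\{0\}\cup\{\varphi_e(n)\mid e\le n\text{ and }\varphi_e(n)\!\downarrow\}\bigr).
\]
Every partial computable function is below $h$ at all but finitely many points of its domain. We regard the inputs as pairs $(\sigma,k)$, with $\sigma$ a string and $k\ge1$.

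The idea is as follows. If $\Phi^x(\sigma,k)$ converges for most $x\in\Cyl\sigma$, we see this before it converges for $z$, and we can delete those $x$. If this stops happening along $z$, then $z$ is not random.

Let $W_{\sigma,k}$ be the set of minimal strings $\tau\succeq\sigma$ such that $\Phi^\tau(\sigma,k)$ halts within $|\tau|$ steps with a value at most $|\tau|$. These sets are prefix-free and uniformly computable. Moreover,
\begin{equation}\label{eq:late}
\text{if $\sigma\prec z$, then $W_{\sigma,k}$ contains a unique $\tau\prec z$, and $|\tau|\ge h(\sigma,k)$.}
\end{equation}
Let $t(\sigma,k)$ be the least $s$, if there is one, with
\begin{equation}\label{eq:threshold}
\wt\{\tau\in W_{\sigma,k}\mid|\tau|\le s\}>(1-2^{-k})\,2^{-|\sigma|}.
\end{equation}
The function $t$ is partial computable, so $t(\sigma,k)<h(\sigma,k)$ on its domain, outside a finite set $F$ of pairs. Define the effectively closed class
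\[
\C=[0,1]\smallsetminus\bigcup\bigl\{\Cyl\tau\mid\exists(\sigma,k)\notin F\ [\,t(\sigma,k)\!\downarrow,\ \tau\in W_{\sigma,k},\ |\tau|\le t(\sigma,k)\,]\bigr\}.
\]
By \eqref{eq:late}, $z\in\C$. By \eqref{eq:threshold}, $\lambda_{\Cyl\sigma}(\C)<2^{-k}$ whenever $t(\sigma,k)\!\downarrow$ and $(\sigma,k)\notin F$. So the following claim gives $\varrho(\C|z)=0$.

\medskip
\noindent\emph{Claim.} For each $k$, there are infinitely many $\sigma\prec z$ with $t(\sigma,k)\!\downarrow$.

\noindent\emph{Subproof.} Otherwise, fix $k$ and $\eta\prec z$ such that $t(\sigma,k)\!\uparrow$ whenever $\eta\preceq\sigma\prec z$. For any string $\sigma$, let $V_\sigma$ consist of those $\tau\in W_{\sigma,k}$ for which \eqref{eq:threshold} fails at $s=|\tau|$. These sets are uniformly computable, $\wt(V_\sigma)\le(1-2^{-k})2^{-|\sigma|}$, and $V_\sigma=W_{\sigma,k}$ if $t(\sigma,k)\!\uparrow$. Put
\[
B_0=\{\eta\},\qquad B_{m+1}=\bigcup_{\sigma\in B_m}V_\sigma.
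\]
Then $\wt(B_m)\le(1-2^{-k})^m$, so $(\Cyl{B_m})$ is a Solovay test. By \eqref{eq:late} and induction, every $B_m$ contains a prefix of $z$ extending $\eta$. This contradicts the randomness of $z$.
\end{proof}

\subsection{Non-porosity points}

The next lemma is \cite[Lemma~3.8]{BHMN}. It is needed only for Theorem~\ref{thm:DA}.

\begin{lemma}\label{lem:porous}
Every difference random real is a non-porosity point.
\end{lemma}

\begin{proof}
Suppose that the effectively closed class $\C$ is porous at $z\in\C\cap(0,1)$. For an integer $c\geq 1$, let $P_m$ be the set of $x$ such that $\dist(x,J)<c2^{-m}$ for some closed rational interval $J\subseteq(0,1)\smallsetminus\C$ of length $2^{-m}$. By compactness, these sets are uniformly effectively open. An open interval with length in $(2^{-m},2^{-m+1}]$ contains a closed rational interval of length $2^{-m}$. So we can fix $c$ such that $z\in P_m$ for infinitely many~$m$.

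Let $K$ range over the components of $(0,1)\smallsetminus\C$. A point of $\C\cap P_m$ lies outside, but within $c2^{-m}$ of, some $K$ with $|K|\ge2^{-m}$. For each $K$, such points have measure at most $2c2^{-m}$. Therefore
\[
\sum_m\lambda(\C\cap P_m)\le\sum_K\ \sum_{m\colon2^{-m}\le|K|}2c\,2^{-m}\le4c\sum_K|K|\le4c.
\]
Let $U_n$ be the effectively open set of points that lie in at least $4c\cdot2^n$ of the $P_m$. By Markov's inequality, $((U_n),\C)$ is a difference test, and it captures $z$.
\end{proof}

We will use non-porosity in the following form. Say that a statement about intervals holds \emph{near} $z$ if, for every $c$, it holds for all sufficiently short rational open intervals $I\subseteq[0,1]$ with $\dist(z,I)\le c|I|$.

\begin{lemma}\label{lem:near}
Let $z$ be a non-porosity point, and let $\B$ be a c.e.\ set of rational open intervals. If no sufficiently short member of $\B$ contains $z$, then $I\notin\B$ holds near~$z$.
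\end{lemma}

\begin{proof}
For a small rational $\delta>0$, removing from $[0,1]$ the members of $\B$ shorter than $\delta$ leaves an effectively closed class containing $z$. This class is not porous at~$z$.
\end{proof}

\section{Preliminaries: computable analysis}

A function $f\colon\IQ\to\R$ is \emph{computable on $\IQ$} if $f(q)$ is a computable real, uniformly in $q$. A function defined on the computable reals in $[0,1]$ is \emph{Markov computable} if an index for $f(a)$ can be computed from any index for $a$. It is \emph{Banach-Mazur computable} if it takes computable sequences of reals to computable sequences of reals. Markov computable functions are Banach-Mazur computable, and the latter restrict to functions computable on $\IQ$.

To pass between rational and computable arguments we need only a weak form of Mazur's continuity theorem~\cite{Mazur}. We include the standard proof.

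\begin{lemma}\label{lem:mazur}
Let $f$ be Banach-Mazur computable, let $a\in[0,1]$ be computable, and let $\delta>0$. Then some $q\in\IQ$ satisfies $|q-a|<\delta$ and $|f(q)-f(a)|<\delta$.
\end{lemma}

\begin{proof}
Suppose not. Take a computable sequence $(q_s)$ in $\IQ$ with $|q_s-a|<\delta2^{-s}$. Let $x_n=q_s$ if $n$ enters $\Halt$ at stage $s$, and let $x_n=a$ if $n\notin\Halt$. Then $(x_n)$ is a computable sequence of reals, and hence so is $(|f(x_n)-f(a)|)$. Its $n$th term is at least $\delta$ if $n\in\Halt$, and is $0$ otherwise. This makes $\Halt$ computable.
\end{proof}

\section{An effective form of the Denjoy-Young-Saks theorem}

\subsection*{Pseudo-derivatives and the Denjoy alternative}

Let $f$ have a dense domain in $[0,1]$. For $I=(a,b)$ with endpoints in that domain, write
\[
S_f(I)=S_f(a,b)=\frac{f(b)-f(a)}{b-a}.
\]
The \emph{pseudo-derivatives} $\underline Df(z)$ and $\overline Df(z)$ are the lower and upper limits of $S_f(a,b)$ as $b-a\to0^+$, where $a\le z\le b$ and $a,b$ range over the domain of $f$.

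\begin{definition}\label{def:DA}
The \emph{Denjoy alternative} holds for $f$ at $z$ if either $\underline Df(z)$ and $\overline Df(z)$ are equal and finite, or $\underline Df(z)=-\infty$ and $\overline Df(z)=+\infty$.
\end{definition}

\subsection{Functions computable on the rationals}

The following is the analogue of \cite[Theorem~5.6]{BHMN}, with Markov computability weakened to computability on~$\IQ$.

\begin{theorem}\label{thm:rational}
Let $z$ be a computably random non-porosity point, and let $f\colon\IQ\to\R$ be computable on $\IQ$. Then the Denjoy alternative holds for $f$ at $z$.
\end{theorem}

\begin{proof}
We may assume that $\underline Df(z)>-\infty$ or $\overline Df(z)<+\infty$. After replacing $f$ by $-f$ if necessary and adding a linear function with integer slope, we have $\underline Df(z)>1$. Lemma~\ref{lem:near}, applied to the c.e.\ set $\{I\mid S_f(I)<1\}$, gives
\begin{equation}\label{eq:positive}
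S_f(I)\ge1\quad\text{near }z.
\end{equation}

\emph{Dyadic slopes.} Put $S(\sigma)=S_f(\Cyl\sigma)$, so that $2S(\sigma)=S(\sigma0)+S(\sigma1)$. By \eqref{eq:positive}, there is $\eta\prec z$ such that $S(\sigma0),S(\sigma1)\ge1$ whenever $\eta\preceq\sigma\prec z$. Define $M$ to equal $S(\eta)$ on all strings that do not properly extend $\eta$. Above $\eta$, let $M$ copy $S$ until it reaches a string $\sigma$ at which the approximations to $S(\sigma0)$ and $S(\sigma1)$, computed to within $1/4$, are not both greater than $1/2$. On extensions of such a $\sigma$, keep $M$ constant.

Then $M$ is a positive computable martingale, and it agrees with $S$ along $z$ from $\eta$ on. Since $z$ is computably random, $S$ converges along $z$ to a finite limit $L\ge1$. Fix rationals $p,q$ with $0<p<L<q$. Lemma~\ref{lem:near}, applied to the basic dyadic intervals with slope less than $p$ or greater than $q$, gives
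\begin{equation}\label{eq:dyadic}
p\le S_f(I)\le q\quad\text{for basic dyadic intervals $I$ near }z.
\end{equation}

\emph{Arbitrary slopes.} Fix an integer $k\ge5$, and consider rationals $a<z<b$. Choose a power of two $\ell$ with $k\ell\le b-a<2k\ell$, and multiples $u,v$ of $\ell$ with
\[
u+\ell\le a<u+2\ell,\qquad v-2\ell<b\le v-\ell.
\]
Then $u<a<u+3\ell<v-3\ell<b<v$. Consider the four intervals
\[
(u,a),\quad(a,u+3\ell),\quad(v-3\ell,b),\quad(b,v),
\]
and the basic dyadic intervals of length $\ell$ in $[u,v]$. Each has length between $\ell$ and $2\ell$, and lies within $(2k+4)\ell$ of $z$. So if $b-a$ is small enough, they lie in $[0,1]$, and \eqref{eq:positive} and \eqref{eq:dyadic} apply to them with $c=2k+4$.

By \eqref{eq:positive}, $f(u)\le f(a)\le f(u+3\ell)$ and $f(v-3\ell)\le f(b)\le f(v)$. Summing \eqref{eq:dyadic} over the dyadic intervals, we obtain
\begin{align*}
f(b)-f(a)&\le f(v)-f(u)\le q\,(v-u)\le q\,(b-a+4\ell),\\
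f(b)-f(a)&\ge f(v-3\ell)-f(u+3\ell)\ge p\,(v-u-6\ell)\ge p\,(b-a-4\ell).
\end{align*}
Since $\ell\le(b-a)/k$, it follows that
\[
p\,(1-4/k)\le\underline Df(z)\le\overline Df(z)\le q\,(1+4/k).
\]
Letting $k\to\infty$ and $p,q\to L$ gives $\underline Df(z)=\overline Df(z)=L$.
\end{proof}

\subsection{Markov computable functions}

\begin{proof}[Proof of Theorem~\ref{thm:DA}]
The real $z$ is computably random, and it is a non-porosity point by Lemma~\ref{lem:porous}. So (a) follows from Theorem~\ref{thm:rational}.

For (b), let $f$ be Banach-Mazur computable. As $z$ is not computable, the slopes that define the pseudo-derivatives of $f$ at $z$ have computable endpoints $a<z<b$. By Lemma~\ref{lem:mazur}, each such slope is a limit of slopes $S_f(a',b')$ with rational $a'<z<b'$, where $a'\to a$ and $b'\to b$. Hence $f$ and its restriction to $\IQ$ have the same pseudo-derivatives at $z$, and (a) applies.
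\end{proof}

\begin{thebibliography}{99}

\bibitem{covering}
L.~Bienvenu, A.~R. Day, N.~Greenberg, A.~Ku\v{c}era, J.~S. Miller, A.~Nies, and D.~Turetsky, \emph{Computing $K$-trivial sets by incomplete random sets}, Bull. Symb. Log. \textbf{20} (2014), 80--90.

\bibitem{STACS}
L.~Bienvenu, R.~H\"olzl, J.~S. Miller, and A.~Nies, \emph{The Denjoy alternative for computable functions}, STACS 2012, LIPIcs, vol.~14, 2012, pp.~543--554.

\bibitem{BHMN}
L.~Bienvenu, R.~H\"olzl, J.~S. Miller, and A.~Nies, \emph{Denjoy, Demuth, and density}, J. Math. Log. \textbf{14} (2014), 1450004. Numbering follows arXiv:1308.6402.

\bibitem{BMN}
V.~Brattka, J.~S. Miller, and A.~Nies, \emph{Randomness and differentiability}, Trans. Amer. Math. Soc. \textbf{368} (2016), 581--605.

\bibitem{DM}
A.~R. Day and J.~S. Miller, \emph{Cupping with random sets}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2871--2879.

\bibitem{DH}
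R.~G. Downey and D.~R. Hirschfeldt, \emph{Algorithmic randomness and complexity}, Springer, 2010.

\bibitem{FN}
J.~N.~Y. Franklin and K.~M. Ng, \emph{Difference randomness}, Proc. Amer. Math. Soc. \textbf{139} (2011), 345--360.

\bibitem{Kucera}
A.~Ku\v{c}era, \emph{Measure, $\Pi^0_1$-classes and complete extensions of PA}, Recursion Theory Week, Lecture Notes in Math., vol.~1141, Springer, 1985, pp.~245--259.

\bibitem{KNP}
A.~Ku\v{c}era, A.~Nies, and C.~P. Porter, \emph{Demuth's path to randomness}, arXiv:1404.4449.

\bibitem{Mazur}
S.~Mazur, \emph{Computable analysis}, Rozprawy Mat. \textbf{33} (1963).

\bibitem{MNZ}
K.~Miyabe, A.~Nies, and J.~Zhang, \emph{Using almost-everywhere theorems from analysis to study randomness}, arXiv:1411.0732.

\bibitem{Nies14}
A.~Nies, \emph{Differentiability of polynomial time computable functions}, STACS 2014, LIPIcs, vol.~25, 2014, pp.~602--613.

\bibitem{PRS}
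N.~Pathak, C.~Rojas, and S.~G. Simpson, \emph{Schnorr randomness and the Lebesgue differentiation theorem}, Proc. Amer. Math. Soc. \textbf{142} (2014), 335--349.

\end{thebibliography}

\end{document}
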